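\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\E}{\mathbb E}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fH}{\mathfrak H}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\Div}{\operatorname{div}}

\title{Path Reversal and Sharp Poincar\'e Inequalities on Hamming Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the sharp Beckmann Poincar\'e inequalities of Han and Wang on Hamming cubes, for all $1\le q\le2$ and including the optimality of the constants. The case $q=2$ contains the classical $L^1$-Poincar\'e inequality with constant $\sqrt{\pi/2}$.

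The known proof bounds an integral of centered Bernoulli sums, using two Fourier expansions for coefficients of mixed signs and an identity of Hurwitz for positive ones. We replace both arguments by one inequality: splitting an integer coefficient $a$ at random into $(a-1,1)$ or $(a+1,-1)$ does not decrease the integral on average. This inequality is proved by reversing part of a lattice path.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
Let $\mu$ be the uniform probability measure on $\{-1,1\}^N$. Our subject is the inequality
\[
\|g-\mu(g)\|_{L^1(\mu)}\le C\,\mathsf B_q(g),
\]
with $C$ independent of $N$. The Beckmann boundary $\mathsf B_q(g)$, introduced by Ivanisvili, Xie, and Zhang~\cite{IXZ}, is the least average $\ell^q$-length of a vector field with divergence $\Delta g$; see Definition~\ref{def:beckmann}. The gradient is one such field, so $\mathsf B_q(g)\le\E|\nabla g|_q$.

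For the classical inequality, with $\E|\nabla g|_2$ on the right, Ben Efraim and Lust-Piquard~\cite{BELP} obtained $C=\pi/2$. Ivanisvili, Li, van Handel, and Volberg~\cite{ILVHV} showed that the best constant lies in $[\sqrt{\pi/2},\pi/2)$ and asked whether it equals $\sqrt{\pi/2}$. Han and Wang~\cite{HW} answered this question as part of the theorem below. Fu and Gao~\cite{FG} credit the classical inequality also to a preprint of Tomar, which we have not seen. According to~\cite{HW}, a concurrent preprint on this inequality uses the same Fourier method as theirs.

Set
\[
S_n:=\sum_{k=0}^{n-1}\frac{(n-1)!}{(n-1-k)!\,n^k},
\qquad
C_q:=\sup_{n\ge1}\frac{S_n}{n^{1/q}}.
\]

\begin{theorem}[Hamming cubes, Corollary~\ref{cor:cubes}]\label{thm:main}
Let $1\le q\le2$. For all $N\ge1$ and $g:\{-1,1\}^N\to\mathbb R$,
\[
\|g-\mu(g)\|_{L^1(\mu)}\le2^{2/q-1}C_q\,\mathsf B_q(g),
\]
and no smaller constant works for all $N$. Moreover, $C_2=\sqrt{\pi/2}$.
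\end{theorem}

For $q<2$, Proposition~\ref{prop:phases} identifies an $n$ that attains the supremum. For $q=2$, the choice of the gradient field gives
\[
\E|g-\mu(g)|\le\sqrt{\frac\pi2}\;\E\left(\sum_{i=1}^N\Bigl(\frac{g(x^{\oplus i})-g(x)}2\Bigr)^2\right)^{1/2},
\]
which matches the lower bound of~\cite{ILVHV}.

The purpose of this paper is a simpler proof of Theorem~\ref{thm:main}. We assume no result of~\cite{HW}. The only outside theorem used is Pr\'ekopa's theorem on log-concave marginals, and only for $q<2$. The companion results of~\cite{HW} on Poisson spaces and Cayley graphs are not treated here.

\subsection{Proof strategies}
For $v\in\mathbb R^N$ and independent $\operatorname{Ber}(s)$ variables $B_i(s)$, put
\[
\fB(v):=\int_0^1\E\left|\sum_{i=1}^Nv_i(B_i(s)-s)\right|\frac{\dd s}s.
\]
The heat kernel computation of~\cite{ILVHV,IVHV,HW} reduces the upper bound to $\fB(v)\le C_q\|v\|_q$. The heart of the matter is the comparison
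\begin{equation}\label{eq:F}
\fB(v)\le\fF(v):=\int_0^\infty\left(1-\prod_{i=1}^N\phi(|v_i|r)\right)\frac{\dd r}{r^2},
\qquad \phi(z):=(1+z)e^{-z},
\end{equation}
with equality for nonnegative $v$. Han and Wang prove it in two independent parts. They evaluate $\fB(|v|)$ by Hurwitz's multinomial identity. They then show that $\fB(v)\le\fB(|v|)$, using characteristic functions, a Fourier series in $s$, a unimodality argument for convolutions, and the positivity of a sine kernel.

We obtain the inequality and its equality case together, by counting. By scaling, it suffices to treat integer vectors with sum zero. For these we show that
\begin{equation}\label{eq:split}
\fB(a,w)\le\frac{a+1}{2a}\,\fB(a-1,1,w)+\frac{a-1}{2a}\,\fB(a+1,-1,w),\qquad a\ge2,
\end{equation}
whatever the signs in $w$. The reason is that a walk with randomly ordered steps visits no level more often, on average, than its endpoint. The path reversal behind this fact is a variant of the classical reflection and duality arguments for random walks~\cite[Chapter~III]{Feller}.

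The weights in~\eqref{eq:split} preserve $\|v\|_2^2$ on average, and repeated splitting leads to vectors with entries $\pm1$. The Gaussian constant is thus inherited from the simple random walk. The same weights preserve a lattice version of the product in~\eqref{eq:F}, and a maximum principle then gives the full comparison.

The new ingredient is~\eqref{eq:split} and its use in proving~\eqref{eq:F}. The formula for $\fF$ is from~\cite{HW}. Its optimization in Section~\ref{sec:sharp} follows that paper, with the two-coordinate variation shortened by Pr\'ekopa's theorem. We also use their point-supported test fields, but a zero-sum equality case removes the need for a dual test function.

\subsection{Organization of the paper}
Section~\ref{sec:beckmann} contains the definitions and the reduction to $\fB$. Section~\ref{sec:splitting} proves~\eqref{eq:split} and deduces~\eqref{eq:F}. Section~\ref{sec:sharp} maximizes $\fF$, and Section~\ref{sec:final} completes the proof of Theorem~\ref{thm:main}.

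\section{Beckmann boundaries}\label{sec:beckmann}

\subsection{Hamming cubes}
Write $V=\{-1,1\}^N$, and let $x^{\oplus i}$ be $x$ with its $i$-th sign changed. A vector field is any map $v:V\to\mathbb R^N$. In the normalization of~\cite{HW},
\begin{gather*}
\nabla_ig(x)=g(x^{\oplus i})-g(x),\qquad
\Div v(x)=\frac14\sum_i\bigl(v_i(x)-v_i(x^{\oplus i})\bigr),\\
\Delta g=\Div\nabla g=\frac12\sum_i\nabla_ig,\qquad
|v|_q(x)=2^{-2/q}\|v(x)\|_q.
\end{gather*}
Summation by parts reads $\sum_xf\Div v=-\frac14\sum_x\sum_iv_i\nabla_if$.

\begin{definition}[Beckmann boundary]\label{def:beckmann}
For $g:V\to\mathbb R$, let
\[
\mathsf B_q(g):=\inf\{\E|v|_q:\Div v=\Delta g\}.
\]
\end{definition}

\subsection{Reduction to Bernoulli sums}
The functional $\fB$ is a seminorm, unchanged by permuting entries or appending zeros. The sum $X_s=\sum_iv_i(B_i(s)-s)$ has the same law as $-X_{1-s}$. This symmetry and Cauchy--Schwarz give
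\begin{equation}\label{eq:sym}
\fB(v)=\int_0^{1/2}\frac{\E|X_s|}{s(1-s)}\,\dd s
=\frac12\int_0^1\frac{\E|X_s|}{s(1-s)}\,\dd s
\le\frac\pi2\|v\|_2.
\end{equation}

\begin{proposition}[Heat kernel bound]\label{prop:reduction}
If $\Div v=\Delta g$, then
\[
\|g-\mu(g)\|_{L^1(\mu)}\le\frac12\,\E_x\,\fB(v(x)).
\]
Equality holds if $v$ is supported at one vertex $x_0$ and $\sum_iv_i(x_0)=0$.
\end{proposition}

\begin{proof}
Fix $y\in V$, and put $\beta_i=\one_{\{x_i\ne y_i\}}$ and
\[
k_s(x)=\prod_is^{\beta_i}(1-s)^{1-\beta_i},\qquad h_i=\frac{\beta_i-s}{s(1-s)}.
\]
Then $\partial_sk_s=k_s\sum_ih_i$ and $\nabla_ik_s=(1-2s)k_sh_i$. Hence
\[
\frac{1-2s}2\sum_xg\,\partial_sk_s
=\sum_xg\,\Delta k_s=\sum_xk_s\Div v
=-\frac{1-2s}4\sum_xk_s\sum_iv_ih_i.
\]
Cancel $1-2s$ and integrate. Since $k_0=\one_{\{y\}}$ and $k_{1/2}=2^{-N}$,
\[
g(y)-\mu(g)=\frac12\sum_x\int_0^{1/2}k_s(x)\sum_iv_i(x)(\beta_i-s)\,\frac{\dd s}{s(1-s)}.
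\]
Now take absolute values inside the sum over $x$ and the integral, and average over $y$. For fixed $x$, the weights $k_s$ make the $\beta_i$ independent $\operatorname{Ber}(s)$ variables, so~\eqref{eq:sym} gives the bound. In the stated equality case only $x=x_0$ contributes, and $\sum_iv_i(x_0)(\beta_i-s)$ does not depend on $s$. The triangle inequality then loses nothing.
\end{proof}

\section{Path reversal and splitting}\label{sec:splitting}

For integers $w=(w_1,\dots,w_n)$ with sum $-a\le0$, define
\[
Y_s:=-\sum_iw_iB_i(s),\qquad G(k):=\int_0^1\mathbb P(Y_s=k)\,\dd s,\qquad k\in\mathbb Z.
\]
Everything in this section rests on the following count.

\begin{lemma}[Path reversal]\label{lem:reversal}
We have $G(k)\le G(a)=G(0)$ for every $k$. If all $w_i\ge-1$, then $G(k)=G(a)$ for $0\le k\le a$.
\end{lemma}

\begin{proof}
Each of the $n!$ orderings of the labeled steps $-w_1,\dots,-w_n$ gives a walk $y_0=0,y_1,\dots,y_n=a$. A given set of $m$ labels comes first in $m!(n-m)!$ orderings, and
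\[
\int_0^1s^m(1-s)^{n-m}\,\dd s=\frac{m!(n-m)!}{(n+1)!}.
\]
So $(n+1)!\,G(k)$ is the total number of visits to $k$ made by all these walks.

If a walk first visits $k$ at time $\tau$, reverse the order of its steps after $\tau$. This is an involution on the orderings that visit $k$, and the new walk satisfies
\[
y'_{\tau+j}=k+a-y_{n-j},\qquad0\le j\le n-\tau.
\]
Visits of $y$ to $k$ therefore correspond bijectively to visits of $y'$ to $a$ at times $\ge\tau$. Thus $G(k)\le G(a)$, with equality if every walk reaches $k$ no later than it first reaches $a$. That is so for $k=0$. If no step exceeds $1$, it is so for all $0\le k\le a$.
\end{proof}

\subsection{The splitting inequality}
Call a finite list of nonzero integers \emph{balanced} if its sum is zero. To \emph{split} an entry $a\ge2$ is to replace it by
\[
(a-1,1)\ \text{ with probability }\frac{a+1}{2a},\qquad
(a+1,-1)\ \text{ with probability }\frac{a-1}{2a}.
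\]
An entry $-a\le-2$ is split in the same way with all signs reversed. Both outcomes are balanced lists with one more entry. We denote the random outcome by $v^*$. Direct expansion gives
\begin{equation}\label{eq:variance}
\E\|v^*\|_2^2=\|v\|_2^2.
\end{equation}

\begin{theorem}[Splitting]\label{thm:splitting}
If $v^*$ is obtained by splitting an entry of a balanced list $v$, then $\fB(v)\le\E\,\fB(v^*)$. Equality holds if all $v_i\ge-1$.
\end{theorem}

\begin{proof}
Since $\fB$ is even, we may assume $v=(a,w)$ with $a\ge2$. For independent $B,B'\sim\operatorname{Ber}(s)$, any function $f$, and $b+c=a$,
\[
\E f(aB)-\E f(bB+cB')=s(1-s)\bigl(f(0)+f(a)-f(b)-f(c)\bigr).
\]
The centering terms in $X_s$ cancel because the coefficients sum to zero. So we may condition on $Y_s=k$ and take $f(x)=|x-k|$ in~\eqref{eq:sym}, which yields
\[
\fB(a,w)-\fB(b,c,w)=\frac12\sum_kG(k)\bigl(|k|+|a-k|-|b-k|-|c-k|\bigr).
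\]
In particular,
\begin{align}
\fB(a,w)-\fB(a-1,1,w)&=\sum_{k=1}^{a-1}G(k),\notag\\
\fB(a+1,-1,w)-\fB(a,w)&=\sum_{k=0}^{a}G(k).\label{eq:up}
\end{align}
Combining the two identities and using $G(0)=G(a)$, we obtain
\[
\E\,\fB(v^*)-\fB(v)=\frac1a\sum_{k=1}^{a-1}\bigl(G(a)-G(k)\bigr).
\]
Both assertions now follow from Lemma~\ref{lem:reversal}.
\end{proof}

\subsection{Comparison on the lattice}
For a balanced list $v$, define
\[
\fH(v):=\int_0^\infty\left(1-\prod_i\phi_r(|v_i|)\right)\frac{\dd r}{\sinh^2r},
\qquad\phi_r(a):=(1+a\tanh r)e^{-ar}.
\]
For $a\ge1$ and $T=\tanh r$, we have $-\partial_r\log\phi_r(a)=aT(a+T)/(1+aT)\in[0,a^2r]$. Consequently
\begin{equation}\label{eq:gauss}
0\le1-\prod_i\phi_r(|v_i|)\le1-e^{-r^2\|v\|_2^2/2}.
\end{equation}
Since $\sinh r\ge r$ and $\int_0^\infty(1-e^{-r^2/2})r^{-2}\,\dd r=\sqrt{\pi/2}$, it follows that $0\le\fH(v)\le\sqrt{\pi/2}\,\|v\|_2$.

\begin{proposition}[Lattice comparison]\label{prop:lattice}
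Every balanced list satisfies $\fB(v)\le\fH(v)$, with equality if all $v_i\ge-1$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Splitting preserves $\fH$ on average.}
We have $\phi_r(1)=1/\cosh r$ and
\begin{align*}
(a+1)\phi_r(a-1)+(a-1)\phi_r(a+1)
&=2e^{-ar}\bigl((a+(a^2-1)T)\cosh r+\sinh r\bigr)\\
&=2a\,\phi_r(a)\cosh r.
\end{align*}
Thus $\prod_i\phi_r(|v_i|)$ is preserved on average for each $r$, and $\E\,\fH(v^*)=\fH(v)$.

\textbf{Step 2. The two sides agree on lists of signs.}
Let $w^n$ consist of $n$ entries $1$ and $n$ entries $-1$. The derivation of~\eqref{eq:up} is also valid for $a=0$. With $w=w^n$ it gives
\[
\fB(w^{n+1})-\fB(w^n)=G(0)
=\sum_{j=0}^n\binom nj^2\frac{(2j)!\,(2n-2j)!}{(2n+1)!}
=\frac{4^n\,n!^2}{(2n+1)!},
\]
because $\sum_j\binom{2j}j\binom{2n-2j}{n-j}=4^n$. On the other side, substituting $T=\tanh r$,
\[
\fH(w^{n+1})-\fH(w^n)=\int_0^\infty\frac{\dd r}{\cosh^{2n+2}r}=\int_0^1(1-T^2)^n\,\dd T=\frac{4^n\,n!^2}{(2n+1)!}.
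\]
Both functionals vanish on the empty list $w^0$, so $\fB(w^n)=\fH(w^n)$ for all $n$.

\textbf{Step 3. Maximum principle.}
For $\varepsilon>0$, let $U(v)=\fB(v)-\fH(v)-\varepsilon\|v\|_2^2$. We have $|\fB-\fH|\le\frac\pi2\|v\|_2$, and only finitely many balanced lists have norm below a given bound. Hence $U$ attains its maximum on a finite set. Choose a maximizer $v$ with the largest number of entries.

If an entry of $v$ could be split, then Theorem~\ref{thm:splitting}, Step~1, and~\eqref{eq:variance} would give $U(v)\le\E\,U(v^*)$. Both outcomes would then be maximizers with more entries, which is impossible. So all entries of $v$ are $\pm1$, and $\max U\le0$ by Step~2. Letting $\varepsilon\downarrow0$ proves $\fB\le\fH$.

The balanced lists with all entries $\ge-1$ form a class that is closed under splitting, and on it Theorem~\ref{thm:splitting} is an equality. The same argument, applied on this class to $\fH-\fB-\varepsilon\|v\|_2^2$, gives $\fH\le\fB$ there.
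\end{proof}

\subsection{Real coefficients}
Since $\log(1+z)\ge z-z^2/2$ for $z\ge0$, the product in~\eqref{eq:F} satisfies
\begin{equation}\label{eq:gauss2}
0\le1-\prod_i\phi(|v_i|r)\le1-e^{-r^2\|v\|_2^2/2}.
\end{equation}
Hence $\fF$ is finite and continuous. It is also positively homogeneous of degree one.

\begin{theorem}[Bernoulli comparison]\label{thm:comparison}
For every $v\in\mathbb R^N$ we have $\fB(v)\le\fF(v)$, with equality if all $v_i\ge0$.
\end{theorem}

\begin{proof}
By continuity and homogeneity, we may assume that the $v_i$ are nonzero integers. Put $m=|\sum_iv_i|$, and extend $kv$ to a balanced list $v^{(k)}$ by appending $km$ entries, all equal to $1$ or all equal to $-1$. The triangle inequality and~\eqref{eq:sym} give
\[
|\fB(v^{(k)})-k\fB(v)|\le\frac\pi2\sqrt{km},
\]
so $\fB(v^{(k)})/k\to\fB(v)$. After replacing $r$ by $r/k$,
\[
\frac{\fH(v^{(k)})}k
=\int_0^\infty\left(1-\frac{\prod_i\phi_{r/k}(k|v_i|)}{\cosh^{km}(r/k)}\right)\frac{\dd r}{k^2\sinh^2(r/k)}
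\longrightarrow\fF(v).
\]
Here the integrands converge pointwise, and by~\eqref{eq:gauss} they are bounded by $\min\{r^{-2},\|v\|_2^2+m\}$. Now apply Proposition~\ref{prop:lattice} to $v^{(k)}$. If all $v_i>0$, the appended entries are $-1$ and its equality case applies.
\end{proof}

\section{Sharp Bernoulli inequalities}\label{sec:sharp}

Let $\one_n=(1,\dots,1)\in\mathbb R^n$. Theorem~\ref{thm:comparison}, integration by parts, and the binomial theorem give
\begin{equation}\label{eq:Sn}
\fB(\one_n)=\fF(\one_n)=n\int_0^\infty e^{-nr}(1+r)^{n-1}\,\dd r=S_n.
\end{equation}

\subsection{The quadratic inequality}

\begin{theorem}[$\ell^2$-estimate]\label{thm:l2}
We have $\fB(v)\le\sqrt{\pi/2}\,\|v\|_2$ for all $v$, and $C_2=\lim_nS_n/\sqrt n=\sqrt{\pi/2}$.
\end{theorem}

\begin{proof}
Integrating~\eqref{eq:gauss2} gives $\fB(v)\le\fF(v)\le\sqrt{\pi/2}\,\|v\|_2$. In particular $S_n/\sqrt n\le\sqrt{\pi/2}$. Since $\phi(r/\sqrt n)^n\to e^{-r^2/2}$, dominated convergence gives $S_n/\sqrt n=\fF(\one_n/\sqrt n)\to\sqrt{\pi/2}$.
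\end{proof}

\subsection{Subquadratic inequalities}
We use Pr\'ekopa's theorem~\cite{Prekopa} in the following form: if $H$ is concave on $\mathbb R^2$, then $\xi\mapsto\log\int_{\mathbb R}e^{H(\xi,\eta)}\,\dd\eta$ is concave, provided the integrals are finite. The variation in the next proof is that of Han and Wang~\cite[Section~5.2]{HW}.

\begin{theorem}[$\ell^q$-estimate]\label{thm:lq}
For $1\le q<2$ and all $v$, we have $\fB(v)\le C_q\|v\|_q$.
\end{theorem}

\begin{proof}
For $q=1$, the triangle inequality gives $\fB(v)\le S_1\|v\|_1$. Let $1<q<2$. By Theorem~\ref{thm:comparison} and~\eqref{eq:Sn}, it suffices to show that a maximizer of $\fF$ on the compact set $\{v\in[0,\infty)^N:\|v\|_q=1\}$ has all its nonzero entries equal.

Suppose that $(x,y,w)$ is a maximizer with $x>y>0$. Put $\sigma=x+y$ and
\[
L(\sigma)=\int_0^\infty e^{-\sigma r}\prod_j\phi(w_jr)\,\dd r.
\]
Differentiation under the integral gives $\partial_x\fF=x(L-yL')$ and $\partial_y\fF=y(L-xL')$. Move the point with velocity $\dot x=x^{1-q}$, $\dot y=-y^{1-q}$, which keeps $x^q+y^q$ fixed. Along this motion $u=\frac12\log(x/y)$ increases, $\sigma$ decreases, and
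\begin{align*}
\dot\fF&=(x^{2-q}-y^{2-q})L+xy(y^{1-q}-x^{1-q})L'\\
&=\frac{xy(y^{1-q}-x^{1-q})L}{\sigma}
\left[\frac{\sinh((3-q)u)}{\sinh((q-1)u)}-1+\frac{\sigma L'(\sigma)}{L(\sigma)}\right].
\end{align*}

The factor in front of the bracket is positive. The ratio of hyperbolic sines increases strictly in $u$, since $3-q>q-1>0$ and $z\coth z$ is strictly increasing for $z>0$. Next,
\[
L(e^\xi)=\int_{\mathbb R}\exp\Bigl(\eta-e^{\xi+\eta}+\sum_j\log\phi(w_je^\eta)\Bigr)\dd\eta.
\]
The exponent is concave, because $z\phi'(z)/\phi(z)=-z^2/(1+z)$ is decreasing. By Pr\'ekopa's theorem, $\sigma L'/L$ is therefore nonincreasing in $\sigma$. So the bracket increases strictly along the motion. It vanishes at the maximizer, hence $\dot\fF>0$ just afterwards, a contradiction.
\end{proof}

The supremum defining $C_q$ can be located as in~\cite[Theorem~5.5]{HW}. We include the short argument so that the constant is fully determined.

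\begin{proposition}[Phases]\label{prop:phases}
Let $q_0=1$ and $q_n=\log(1+1/n)/\log(S_{n+1}/S_n)$ for $n\ge1$. Then $q_n$ is nondecreasing and tends to $2$, and $C_q=S_n/n^{1/q}$ for $q_{n-1}\le q\le q_n$.
\end{proposition}

\begin{proof}
With $n=e^\xi$ and $\log(1+r)=e^\eta$, formula~\eqref{eq:Sn} becomes
\[
S_n=\int_{\mathbb R}\exp\Bigl(\xi+\eta-\sum_{k\ge2}\frac{e^{\xi+k\eta}}{k!}\Bigr)\dd\eta.
\]
By Pr\'ekopa's theorem, $\log S_n$ is a concave function of $\log n$. Its successive slopes $1/q_n$ are thus nonincreasing, starting from $1/q_1=\log_2(3/2)<1$. Their limit is $1/2$ by Theorem~\ref{thm:l2}. Finally, $S_{n+1}/(n+1)^{1/q}\ge S_n/n^{1/q}$ if $q\ge q_n$, and the reverse inequality holds if $q\le q_n$.
\end{proof}

\section{Beckmann Poincar\'e inequalities}\label{sec:final}

\begin{corollary}[Hamming cubes]\label{cor:cubes}
For $1\le q\le2$, the least $K$ such that $\|g-\mu(g)\|_{L^1(\mu)}\le K\,\mathsf B_q(g)$ for all $N$ and all $g:\{-1,1\}^N\to\mathbb R$ is $2^{2/q-1}C_q$.
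\end{corollary}

\begin{proof}
If $\Div v=\Delta g$, then Proposition~\ref{prop:reduction} and Theorems~\ref{thm:l2} and~\ref{thm:lq} give
\[
\|g-\mu(g)\|_{L^1(\mu)}\le\frac{C_q}2\,\E\|v(x)\|_q=2^{2/q-1}C_q\,\E|v|_q.
\]
Taking the infimum over $v$ shows that this constant is admissible.

Conversely, let $K$ be admissible. Take $N=n+d$ and fix a vertex $x_0$. For $w\in\mathbb R^N$, let $g_w$ be the mean-zero solution of $\Delta g_w=\Div(w\one_{\{x_0\}})$. It exists because a divergence has mean zero and $\Delta$ is invertible on mean-zero functions, and it is linear in $w$. By Proposition~\ref{prop:reduction}, $2^{N+1}\|g_w\|_{L^1(\mu)}\le\fB(w)$, with equality when $\sum_iw_i=0$.

Choose $w=(\one_n,\mathbf0_d)$ and $z=(\mathbf0_n,\frac nd\one_d)$, so that $w-z$ has sum zero. Writing $g_w=g_{w-z}+g_z$ and using~\eqref{eq:sym} and~\eqref{eq:Sn}, we get
\[
2^{N+1}\|g_w\|_{L^1(\mu)}\ge\fB(w-z)-\fB(z)\ge\fB(w)-2\fB(z)\ge S_n-\frac{\pi n}{\sqrt d}.
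\]
On the other hand, $\mathsf B_q(g_w)\le2^{-N-2/q}n^{1/q}$ by definition. Letting $d\to\infty$ gives $K\ge2^{2/q-1}S_n/n^{1/q}$ for every $n$, that is, $K\ge2^{2/q-1}C_q$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BELP}
L.~Ben Efraim and F.~Lust-Piquard,
\emph{Poincar\'e type inequalities on the discrete cube and in the CAR algebra},
Probab. Theory Related Fields \textbf{141} (2008), 569--602.

\bibitem{Feller}
W.~Feller,
\emph{An Introduction to Probability Theory and Its Applications, Vol.~I},
3rd ed., Wiley, 1968.

\bibitem{FG}
J.~Fu and L.~Gao,
\emph{Dimension-free vector-valued $L_1$-Poincar\'e inequalities via the semigroup method},
arXiv:2612.30314.

\bibitem{HW}
B.-X.~Han and Y.-H.~Wang,
\emph{Fourier positivity and sharp Poincar\'e inequalities on graphs},
arXiv:2611.09620.

\bibitem{ILVHV}
P.~Ivanisvili, D.~Li, R.~van Handel, and A.~Volberg,
\emph{Improving constant in end-point Poincar\'e inequality on Hamming cube},
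arXiv:1811.05584.

\bibitem{IVHV}
P.~Ivanisvili, R.~van Handel, and A.~Volberg,
\emph{Rademacher type and Enflo type coincide},
Ann. of Math. (2) \textbf{192} (2020), 665--678.

\bibitem{IXZ}
Ivanisvili, Xie, and Zhang,
work on the Beckmann boundary on the Hamming cube (2026), as cited in~\cite{HW}.

\bibitem{Prekopa}
A.~Pr\'ekopa,
\emph{On logarithmic concave measures and functions},
Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\end{thebibliography}

\end{document}
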